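\documentclass[a4paper]{article}
\usepackage{amssymb,amsfonts,mathrsfs,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\res{\mathop{\mathrm{Res}}\limits_{z=0}}
\def\hom{\mathrm{Hom}}
\def\ch{\mathrm{ch}}
\def\re{\mathrm{Re}\,}
\def\nat{\natural}
\def\dd{\mathbf{d}}
\def\d{\partial}
\def\bb{\overline{b}}
\def\hotimes{\hat{\otimes}}
\def\Om{\Omega}
\def\om{\omega}
\def\La{\Lambda}
\def\la{\lambda}
\def\si{\sigma}
\def\eps{\varepsilon}
\def\Ac{{\mathscr A}}
\def\Bc{{\mathscr B}}
\def\Ec{{\mathscr E}}
\def\Fc{{\mathscr F}}
\def\Hc{{\mathscr H}}
\def\Jc{{\mathscr J}}
\def\Lc{{\mathscr L}}
\def\Oc{{\mathscr O}}
\def\Pc{{\mathscr P}}
\def\Rc{{\mathscr R}}
\def\Wc{{\mathscr W}}
\def\Rch{\widehat{\mathscr R}}
\def\Jch{\widehat{\mathscr J}}
\def\Th{\widehat{T}}
\def\Omh{\widehat{\Omega}}
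\def\chih{\widehat{\chi}}
\def\etah{\widehat{\eta}}
\def\taut{\widetilde{\tau}}
\def\etat{\widetilde{\eta}}
\def\lcy{\langle\!\langle}
\def\rcy{\rangle\!\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cqfd}{\hfill\rule{1ex}{1ex}}

\begin{document}

\begin{center}
{\bf NORMAL ORDERING AND THE\\ RESIDUE CHERN CHARACTER}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm

\begin{abstract}
We give a short proof of Perrot's anomaly formula, which represents the bivariant Chern character of a regular quasihomomorphism by residues of zeta-functions. The residue cocycle and the eta-cochain are obtained by applying one trace, defined on normally ordered formal series, to the two sides of a transgression identity. The non-periodic part of the theorem is reduced to the Leibniz rule.
\end{abstract}

\vskip 0.5cm

\section{Introduction}

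A finitely summable quasihomomorphism $\rho$ between two Fr\'echet $m$-algebras $\Ac$ and $\Bc$ has a Chern character $\ch^p(\rho)\in HC^p(\Ac,\Bc)$, constructed by Perrot in \cite{P5}. Its periodic class computes direct images in topological $K$-theory, while the non-periodic class also controls secondary invariants. The defining cocycle is a trace of products of commutators and is hard to evaluate. When $\rho$ comes with a Dirac operator $D=F|D|$, the \emph{anomaly formula} (\cite{P6}, Theorem 3.5) replaces it by local expressions. The cocycle is first written as the boundary of an infinite sum, the eta-cochain. This sum is then extended to low degrees, where the traces diverge, by means of zeta-functions. The theorem makes two assertions about the resulting cochain $\eta_R$: its boundary still represents the non-periodic class, and this boundary is cohomologous in the periodic theory to an explicit sum of residues $\chi_R$. Our aim is to prove both assertions by a short argument, under the same hypotheses.\\

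For $\Bc=\cc$ the second assertion is the local index formula of Connes and Moscovici \cite{CM95}, whose proof rests on the transgression of the heat cocycle in \cite{CM93}. The later proofs of Higson \cite{Hi} and of Carey, Phillips, Rennie and Sukochev \cite{CPRS} use resolvent cocycles, a transgression, and then a deformation of $D$ to $F$. In the bivariant case Perrot applies Quillen's algebra cochains \cite{Q, P1} to the family $uF+tD$. He expands both the heat cocycle and its transgression asymptotically, integrates the terms over $t$ and $u$, and sorts the result into the eta-cochain and counterterms. For the first assertion he expands an anomalous Hochschild coboundary into residues, shows that its leading part is invariant under the Karoubi operator, and returns to a proof in \cite{P5}.\\

We keep Perrot's family, but we take $t$ to be a formal variable and never integrate over it. One has $uF+tD=Fy$ with $y=u+t|D|$. Every expression we need can be \emph{normally ordered}, that is, written as a series of terms $t^ja\,g(y)$ with the function of $y$ on the right. On such series the formula
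\be
\taut\big(t^ja\,g(y)\big)=\res\ \frac{2}{(2z+j)\,\Gamma(z+1)}\Big(\int_0^\infty v^{2z+j}g(v)\,dv\Big)\,\tau\big(a|D|^{-2z-j}\big) \label{intro}
\ee
defines a trace, as one sees by an integration by parts. We apply it to the algebraic transgression identity $-\d_u\mu=[\d,\nu]$ for the heat cocycle $\mu$ of $Fy$. The left side gives $\chi_R$. On the right side, in high degrees, only the pole of $1/(2z+j)$ at $j=0$ contributes. So one may put $t=0$ in $\nu$, and a Gaussian integral gives the eta-cochain. The finitely many remaining degrees do not affect the periodic class, and we never compute them.

The first assertion needs no asymptotic expansion. Each term of the renormalized eta-cochain is a product of derivations with the operator $F|D|^{-z}$ inserted once. Its Hochschild coboundary is therefore exactly a product of derivations, and such a product has the required adic property.\\

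Several ingredients are borrowed. The family $uF+tD$ and the filtrations $H$ and $G$ below come from \cite{P6, P5}. The brackets of section \ref{snor} and their rules are those of \cite{JLO, GS}, used with a curvature as in \cite{Go}. The transgression identity is a version of Propositions 6.5 and 6.7 of \cite{P1}, and we prove it directly. The new points are the trace (\ref{intro}) and the exact treatment of the Hochschild coboundary. From \cite{P6} we use only definitions and hypotheses. From \cite{P5} we use the construction of $\ch^p(\rho)$, including the relation (\ref{tra}) below.\\

Section \ref{sbiv} recalls this construction and establishes an adic estimate for the Goodwillie map. Section \ref{sren} states the hypotheses and the theorem, and proves the first assertion. Section \ref{snor} proves the residue formula.

\section{Bivariant Chern character and adic filtrations}\label{sbiv}

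Fix a linearly split extension $0\to\Jc\to\Rc\to\Bc\to0$ of Fr\'echet $m$-algebras in which the powers $\Jc^k$ are direct summands, and let $\Rch=\varprojlim\Rc/\Jc^m$. Let $\Ac_0\subset\Ac$ be a dense subalgebra. We write $T$ for its algebraic tensor algebra, $J$ for the kernel of $T\to\Ac_0$, and $\Th$ for the $J$-adic completion. The zeroth power of an ideal is the unitalized algebra. All commutators are graded.

On the forms $\Om^nT=T^+\otimes T^{\otimes n}$ we have the usual operators: for $\om\in\Om^nT$,
$$
b(\om\,\dd x)=(-)^n[\om,x]\ ,\qquad \kappa(\om\,\dd x)=(-)^n\dd x\,\om\ ,\qquad B\om=(1+\kappa+\ldots+\kappa^n)\dd\om\ ,
$$
and $\kappa$ commutes with $b$. The $X$-complex $X(\Rc):\Rc\rightleftarrows\Om^1\Rc_\nat$ of Cuntz and Quillen \cite{CQ} has boundary maps $\nat\dd$ and $\bb(\nat x\dd y)=[x,y]$. It is filtered by the subcomplexes
\begin{align*}
F^{2l-1}X(\Rc)&:\quad \Jc^l\ \rightleftarrows\ \nat(\Jc^l\dd\Rc+\Jc^{l-1}\dd\Jc)\ ,\\
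F^{2l}X(\Rc)&:\quad \Jc^{l+1}+[\Jc^l,\Rc]\ \rightleftarrows\ \nat\Jc^l\dd\Rc\ ,
\end{align*}
and similarly for $T$ and for the completions. We denote the total boundary of each complex by $\d$. A cochain $X(\Th)\to X(\Rch)$ has \emph{order} $n$ if it sends $F^{k+n}X$ to $F^kX$ for all $k$. These cochains form a complex $\hom^n(X(\Th),X(\Rch))$, which computes $HC^n(\Ac_0,\Bc)$ when $\Rc$ is quasi-free.

A linear map $\Om T\to X(\Rch)$ is \emph{proper} if, modulo each $\Jc^m$, it vanishes in high degrees and factors through the forms over some quotient $T/J^k$. Proper cochains make up the complex $\hom(\Omh\Th,X(\Rch))$. All cochains on $\Om T$ considered below factor through the forms over $T/J^m$ modulo $\Jc^m$, so only the first condition will need checking.\\

Let $\Hc$ be a $\zz_2$-graded Hilbert space with an odd operator $F$ such that $F^2=1$. We consider a $(p+1)$-summable quasihomomorphism of parity $p$ mod $2$. It is given by a homomorphism $\rho:\Ac\to\Lc(\Hc)\hotimes\Bc$ with even values, such that $[F,\rho(a)]\in\Lc^{p+1}(\Hc)\hotimes\Bc$. It lifts to a homomorphism $\rho_*:T\to\Lc(\Hc)\hotimes\Rch$ sending $J$ to $\Lc(\Hc)\hotimes\Jch$. We omit $\rho_*$ from the notation. Let $\tau$ be the operator supertrace, of parity $p$, normalized as in \cite{P5}.

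For $n\geq p$ and $n\equiv p$ mod $2$, the cocycle $\chih^n$ has two components,
\begin{align*}
\chih^n_0(x_0\dd x_1\ldots\dd x_n)&=(-)^n\frac{\Gamma(1+\frac n2)}{(n+1)!}\sum_{\pi}\mathrm{sgn}(\pi)\,\tau\big(x_{\pi(0)}[F,x_{\pi(1)}]\ldots[F,x_{\pi(n)}]\big)\ ,\\
\chih^n_1(x_0\dd x_1\ldots\dd x_{n+1})&=(-)^n\frac{\Gamma(1+\frac n2)}{(n+1)!}\sum_{i=1}^{n+1}\tau\nat\big(x_0[F,x_1]\ldots\dd x_i\ldots[F,x_{n+1}]\big)\ .
\end{align*}
Here $\pi$ runs over the cyclic permutations, and for $n=p$ the trace is read as $\frac12\tau(F[F,\ \cdot\ ])$. For $n>p$ and $n\equiv p+1$ mod $2$, the eta-cochain $\etah^n$ has the components
\begin{multline}
\etah^n_0(x_0\dd x_1\ldots\dd x_n)=\frac{\Gamma(\frac{n+1}2)}{2(n+1)!}\,\times\\
\sum_{i=0}^n(-)^{in}\tau\big([F,x_{n-i+1}]\ldots[F,x_n]\,Fx_0\,[F,x_1]\ldots[F,x_{n-i}]\big)\ ,\label{eta0}
\end{multline}
\begin{multline}
\etah^n_1(x_0\dd x_1\ldots\dd x_{n+1})=\frac{\Gamma(\frac{n+1}2)}{2(n+2)!}\,\times\\
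\sum_{i=1}^{n+1}\tau\nat\big(i\,x_0F+(n+2-i)Fx_0\big)[F,x_1]\ldots\dd x_i\ldots[F,x_{n+1}]\ .\label{eta1}
\end{multline}
It is shown in \cite{P5}, by algebra which does not require $\Rc$ to be quasi-free, that the $\chih^n$ are cocycles and that $\chih^{n-1}-\chih^{n+1}=[\d,\etah^n]$. Hence
\be
\chih^p=\Big[\d,\sum_{n>p}\etah^n\Big]\ ,\label{tra}
\ee
where the infinite sum is not proper in general. For quasi-free $\Rc$, the Chern character $\ch^p(\rho)$ is by definition the class of $\chih^p\gamma$, where $\gamma:X(\Th)\to\Omh\Th$ is the Goodwillie chain map. Its image in periodic theory is $\ch(\rho)$.\\

Let us recall $\gamma$ (\cite{P5}, section 2). As $T$ is free, there is a linear map $\varphi:T\to\Om^2T$ with $\varphi(xy)=\varphi(x)y+x\varphi(y)+\dd x\dd y$. Put $h(x_0\dd x_1\ldots\dd x_n)=x_0\varphi(x_1)\dd x_2\ldots\dd x_n$. Then
\be
h(y\,\dd v\,\om)=y\,\varphi(v)\,\om+y\,\dd v\,\dd\om\ ,\qquad bh+hb=-1\ \mbox{ in degrees}\geq2\ .\label{h}
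\ee
With $\phi=hB$, the components $\gamma_n:X(T)\to\Om^nT$ of $\gamma$ are
$$
\gamma_0(x)=x\ ,\qquad \gamma_1(\nat x\dd y)=x\dd y+b(x\varphi(y))\ ,\qquad \gamma_{n+2}=\phi\gamma_n\ .
$$
Consider monomials $y_0\,\dd v_1\,y_1\ldots\dd v_n\,y_n$ with $y_i\in J^{k_i}$ and $v_i\in J^{l_i}$. Let $H^l\subset\Om T$ be the span of those with $\sum k_i+\sum l_i\geq l$. Let $G^l$ be the sum of $H^{l+1}$ and the span of those with $\sum k_i\geq l$. Thus $H^{l+1}\subset G^l\subset H^l$. Both filtrations are multiplicative, and $\dd$, $b$, $\kappa$, $B$ preserve $H^l$.

\begin{lemma}\label{lgam}
For all $l,n\geq0$ one has
$$
\gamma_n(F^{2l+n-1}X)\subset G^l+bH^l\ ,\qquad \gamma_n(F^{2l+n}X)\subset H^{l+1}+bG^l\ .
$$
In particular both images lie in $H^l$.
\end{lemma}
{\it Proof:} For $n=0,1$ this is read off from the definitions. Expanding $\varphi$ on a product of $k$ elements of $J$ gives $\varphi(J^k)\subset G^{k-1}$. Hence $h$ and $\phi$ send $H^{l+1}$ to $H^l$. Also $\phi b=B+b\phi$ by (\ref{h}). With these two facts, the passage from $(l+1,n)$ to $(l,n+2)$ follows from the inclusion
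$$
\phi(G^{l+1})\subset G^l+bH^l\ .
$$
This inclusion is clear on $H^{l+2}$, so take a monomial $\theta$ with $\sum k_i\geq l+1$. The identity
$$
\kappa(\om\,\dd v\,y)=(-)^{|\om|}\big(\dd v\,y\,\om+[v,\dd y\,\om]\big)
$$
shows that $\kappa$ rotates the monomials of $H^{l+1}$, modulo $bH^{l+1}$. Modulo this subspace, $B\theta$ is therefore a signed sum of monomials $y\,\dd v\,\om$ obtained from $\theta$ by differentiating one $y_i$ and rotating. Now apply $h$ and use (\ref{h}). First, $h(bH^{l+1})\subset H^{l+1}+bH^l$. Next, $y\,\dd v\,\dd\om\in H^{l+1}$. Finally $y\,\varphi(v)\,\om$ lies in $H^{l+1}$ if $v$ is one of the $v_j$, and in $G^l$ if $v$ is the differentiated $y_i$. \cqfd

\section{Zeta-function renormalization and the anomaly formula}\label{sren}

We recall the hypotheses of \cite{P6} (Definitions 3.1, 3.2 and 3.4, with the conventions that accompany them) in the form in which we use them. An \emph{algebra of abstract symbols} is a $\zz_2$-graded algebra $\Pc$ of unbounded operators on $\Hc$, filtered by Fr\'echet spaces $\Pc_\alpha$. The index $\alpha$ is called the symbol degree. One requires $1,F\in\Pc_0$, $\rho(\Ac_0)\subset\Pc_0\hotimes\Bc$ and $[F,\rho(\Ac_0)]\subset\Pc_{-1}\hotimes\Bc$. There is also an even element $|D|\in\Pc_1\hotimes\Bc^+$ which commutes with $F$ and has spectrum in some interval $[\epsilon,\infty)$, $\epsilon>0$. Its resolvent is bounded and holomorphic in $\Pc_{-1}\hotimes\Bc^+$ on each half-plane $\re\la\leq\epsilon'<\epsilon$.

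The linear splitting lifts $|D|$ to an element $\La\in\Pc_1\hotimes\Rch^+$. A Neumann series shows that its resolvent has the same properties. The powers $\La^w$ are defined by a Cauchy integral along a vertical line, and are assumed to have symbol degree $\re w$. From now on we put
$$
D=F\La\ ,\qquad \delta=[\La,\ \cdot\ ]\ ,\qquad \Fc_\alpha=\sum_{l\geq0}\Pc_{\alpha+l}\hotimes\Jch^l\ ,
$$
so that $\La$ and $D$ are the operators $|\widehat D|$ and $\widehat D$ of \cite{P6}. The differential $\dd$ is odd and vanishes on $\Pc\otimes1$. \emph{Pseudodifferential operators} and one-forms are generated by $T$, $F$, the $\La^w$ and their differentials, with at least one factor coming from $T$. The remaining hypotheses provide the following.
\begin{itemize}
\item \emph{Regularity.} For $x\in T$ and $k\geq0$, the operators $\delta^kx$ and $\delta^k[D,x]$ lie in $\Fc_0$.
\item \emph{Analytic dimension $p$.} The partial supertrace $\tau$, which acts on the factor $\Pc$, is defined on pseudodifferential operators and one-forms of symbol degree $<-p$. It sends those of adic degree $l$ to $F^{2l-1}X(\Rch)$, and on one-forms it kills commutators. It is a chain map of parity $p$:
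\be
\nat\dd\,\tau(a)=(-)^p\tau\nat(\dd a)\ ,\qquad \bb\,\tau\nat(a\,\dd a')=(-)^{p+|a|}\tau([a,a'])\ .\label{chain}
\ee
The trace of a holomorphic family of symbol degree $<-p$ is holomorphic.
\item \emph{Discrete dimension spectrum.} The zeta-functions obtained by inserting $\La^w$ into a pseudodifferential operator or one-form extend meromorphically to $\cc$, preserving the adic degree.
\end{itemize}
Two conventions, both in use in \cite{P6}, should be made explicit. First, symbol degrees are counted modulo a given power $\Jc^m$, so that an element of $\Fc_\alpha$ has symbol degree at most $\alpha+m-1$. Secondly, since $\tau$ acts on $\Pc$ only, $\tau\nat(a\,\dd a')$ lies in $\nat\Jch^l\dd\Rch$ when $a$ has adic degree $l$. Preservation of the adic degree includes this property for the continued zeta-functions. It is automatic when that subspace is closed, for instance when $\Rc$ is quasi-free. We often write $\tau$ for $\tau\nat$.\\

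Call \emph{word} a product of letters $F$, $\delta^kx$, $\delta^k[F,x]$, $\delta^k\dd x$, $\delta^k\dd\La$, with $x\in T$ and at most one letter of the last two kinds. A word \emph{involves $T$} if it has a letter other than $F$ and $\delta^k\dd\La$. The next lemma is the standard pseudodifferential calculus of \cite{CM95, Hi}, and contains all the analysis we need.

\begin{lemma}\label{lana}
The following statements hold modulo $\Jc^m$.

\noindent i) If the word $a$ involves $T$ and has $q$ letters of the form $\delta^k[F,x]$, then $\tau(a\La^{-\si})$ is holomorphic for $\re\si>p+m-q$.

\noindent ii) Let $a,a'$ be words such that $a'$ is a zero-form and $aa'$ involves $T$. For $N$ large, the function
$$
\tau(a\La^wa')-\sum_{0\leq k<N}\binom wk\tau\big(a\,\delta^k(a')\La^{w-k}\big)
$$
is holomorphic for $\re w<1$ and vanishes at $w=0$. If $a$ is a zero-form involving $T$, the same is true of
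$$
\tau(a\,\dd\La^w)-\sum_{1\leq k<N}\binom wk\tau\big(a\,\delta^{k-1}(\dd\La)\La^{w-k}\big)\ .
$$
\end{lemma}
{\it Proof:} i) One has $\delta^k[F,x]=(\delta^k[D,x]-F\delta^{k+1}x)\La^{-1}\in\Fc_{-1}$. If $a$ is a one-form, use $\nat\,U\delta(\om)=-\nat\,\delta(U)\om$ to move all the $\delta$'s off the letter containing $\dd$. That letter then has symbol degree at most $1$. The total symbol degree is at most $m-q-\re\si$.

ii) Let $r=(\la-\La)^{-1}$. Then $\nat\,a\,\dd r=\nat\,rar\,\dd\La$, and iterating $[r,a]=r\delta(a)r$ gives
\begin{align*}
ra'&=\sum_{0\leq k<N}\delta^k(a')\,r^{k+1}+r\,\delta^N(a')\,r^N\ ,\\
rar&=\sum_{1\leq k<N}(-)^{k-1}r^{k+1}\delta^{k-1}(a)+(-)^{N-1}r^N\delta^{N-1}(a)\,r\ .
\end{align*}
Integrate against $\la^wd\la/2\pi i$, which turns $r^{k+1}$ into $\binom wk\La^{w-k}$. This produces the two finite sums; in the second one the $\delta$'s are moved onto $\dd\La$ as in i). Each remainder contains $N+1$ resolvents. Since $\la r=1+\La r$ is bounded in symbol degree $0$, three of them make the integral converge for $\re w<1$. The others bring its symbol degree below $-p$ when $N$ is large. At $w=0$ the remainder vanishes, as one sees by pushing the contour to the left. \cqfd\\

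For $0\leq n<p$ and $n\equiv p+1$ mod $2$, the \emph{renormalized} cochain $\etah^n_R$ of \cite{P6} is obtained from (\ref{eta0}) and (\ref{eta1}) by inserting $\La^{-z}$ and taking the constant term of the Laurent expansion at $z=0$. In (\ref{eta0}) it is inserted just before $Fx_0$. In (\ref{eta1}), the $i$ copies of the term with $x_0F$ receive it in the $i$ gaps between $x_0F$ and $\dd x_i$, one gap each. The $n+2-i$ copies of the term with $Fx_0$ receive it in the $n+2-i$ gaps following $\dd x_i$. Set
\be
\eta_R=\sum_{n<p}\etah^n_R+\sum_{n>p}\etah^n\ ,\qquad\mbox{so that}\qquad [\d,\eta_R]=\chih^p+\sum_{n<p}[\d,\etah^n_R]\label{etaR}
\ee
by (\ref{tra}). To write the residue cocycle, let $dx=[D,x]$ and let $A^{(k)}$ be the $k$-th iterated commutator of $D^2$ with $A$. With $k=k_0+\ldots+k_n$, put
$$
Z_\alpha(A_0,\ldots,A_n)=\sum_{k_0,\ldots,k_n\geq0}(-)^kc(k_0,\ldots,k_n)\frac{\Gamma(z+k+\alpha)}{\Gamma(z+1)}A_0^{(k_0)}\ldots A_n^{(k_n)}\La^{-2(z+k+\alpha)}\ ,
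$$
$$
c(k_0,\ldots,k_n)^{-1}=k_0!\ldots k_n!\,(k_0+1)(k_0+k_1+2)\ldots(k_0+\ldots+k_n+n+1)\ .
$$
Traces and residues of this series are taken term by term.

\begin{theorem}[Anomaly formula, \cite{P6}]\label{tres}
Let $\rho$ be a $(p+1)$-summable quasihomomorphism of parity $p$ mod $2$, with an algebra of abstract symbols associated to $\Ac_0\subset\Ac$. Assume that $\rho$ is regular with respect to the extension $\Rc$, has analytic dimension $p$, and has discrete dimension spectrum.

\noindent i) The cocycle $[\d,\eta_R]\gamma$ belongs to $\hom^p(X(\Th),X(\Rch))$. When $\Rc$ is quasi-free, it represents $\ch^p(\rho)\in HC^p(\Ac_0,\Bc)$.

\noindent ii) In $\hom(\Omh\Th,X(\Rch))$, the cocycle $[\d,\eta_R]$ is cohomologous to the cocycle $\chi_R$ whose components, for $n\equiv p$ mod $2$, are
\begin{multline}
\chi^n_{R0}(x_0\dd x_1\ldots\dd x_n)=\\
\sum_{i=0}^n(-)^{n+i(n-1)}\res\,\tau\,Z_{\frac n2}(dx_{n-i+1},\ldots,dx_n,x_0,dx_1,\ldots,dx_{n-i})\ ,\label{chi0}
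\end{multline}
\begin{multline}
\chi^n_{R1}(x_0\dd x_1\ldots\dd x_{n+1})=\\
\sum_{i=0}^n(-)^{n+in}\res\,\tau\nat\,Z_{\frac n2}(dx_{n-i+2},\ldots,dx_{n+1},x_0,dx_1,\ldots,dx_{n-i})\,\dd x_{n-i+1}\\
-\sum_{i=0}^{n+1}(-)^{n+in}\res\,\tau\nat\,Z_{\frac n2+1}(dx_{n-i+2},\ldots,dx_{n+1},x_0,dx_1,\ldots,dx_{n-i+1})\,\dd D\ .\label{chi1}
\end{multline}
When $\Rc$ is quasi-free, $\chi_R\gamma$ therefore represents $\ch(\rho)\in HP^p(\Ac_0,\Bc)$.
\end{theorem}

Two comments are in order. The proof will show that only finitely many residues are non-zero modulo each $\Jc^m$. Also, for odd $p$ the value $n=-1$ is included: it gives a component on zero-forms, consisting of the last sum in (\ref{chi1}).\\

\noindent{\it Proof of i):} By (\ref{etaR}) it suffices to show that $\chih^p\gamma$ and all the $\etah^n_R\gamma$ have order $p$. The cochains $\chih^p$ and $\etah^n_R$ send $H^l$ to $F^{2l-1}X$, because the trace preserves the adic degree. We claim that moreover
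\be
\chih^p_1(G^l)\subset\nat\Jch^l\dd\Rch\ ,\qquad \etah^n_{R1}\,b(G^l)\subset\nat\Jch^l\dd\Rch\ .\label{claim}
\ee
Put $E=F\La^{-z}$. Since $F$ anticommutes with each $[F,x]$ and can be moved around the trace, it can be brought next to $\La^{-z}$ in every term of $\etah^n_{R1}$. Up to a constant factor, the term becomes the constant term at $z=0$ of
$$
\tau\nat\big(x_0\,\d_1x_1\ldots\d_jx_j\ E\ \d_{j+1}x_{j+1}\ldots\d_{n+1}x_{n+1}\big)\ ,\qquad 0\leq j\leq n+1\ ,
$$
where one of the derivations $\d_i$ is $\dd$ and the others are $[F,\ \cdot\ ]$. When we compose with $b$, the Leibniz rule makes the sum telescope to
$$
(-)^j\,\tau\nat\big(x_0\,\d_1x_1\ldots\d_jx_j\ [x_{j+1},E]\ \d_{j+1}x_{j+2}\ldots\d_{n+1}x_{n+2}\big)\ .
$$
Thus $\etah^n_{R1}b$, like $\chih^p_1$, is a combination of traces of products $x_0\,\d_1x_1\ldots\d_qx_q$ of derivations, exactly one of which is $\dd$. Such a product is a map of $T$-bimodules, so it sends $y_0\,\dd v_1\,y_1\ldots\dd v_q\,y_q$ to $y_0\,\d_1(v_1)\,y_1\ldots\d_q(v_q)\,y_q$. No $y_i$ falls under $\dd$, and (\ref{claim}) follows.

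It remains to apply Lemma \ref{lgam}. If $\xi\in F^{2l+n}X$, then $\gamma_n\xi$ and $\gamma_{n+1}\xi$ lie in $H^l$, so $\etah^n_R\gamma\xi\in F^{2l-1}X$. If $\xi\in F^{2l+n+1}X$, then $\gamma_n\xi\in H^{l+1}$ and $\gamma_{n+1}\xi\in H^{l+1}+bG^l$, so $\etah^n_R\gamma\xi\in F^{2l}X$ by (\ref{claim}). Hence $\etah^n_R\gamma$ has order $n+1\leq p$.

For $\chih^p$, the cocycle condition gives $\chih^p_1b=0$ and $\chih^p_0b=\pm\bb\,\chih^p_1$. If $\xi\in F^{2l+p-1}X$, then $\gamma_p\xi\in H^l$ and $\gamma_{p+1}\xi\in H^l+b\Om T$, so $\chih^p\gamma\xi\in F^{2l-1}X$. If $\xi\in F^{2l+p}X$, then $\gamma_p\xi\in H^{l+1}+bG^l$ and $\gamma_{p+1}\xi\in G^l+b\Om T$, so $\chih^p\gamma\xi\in F^{2l}X$ by (\ref{claim}). \cqfd

\section{Normal ordering, transgression and residues}\label{snor}

In this section we work modulo a fixed power $\Jc^m$. None of the formulas depends on $m$, so the results pass to the projective limit.

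Let $\Om=\Pc\hotimes(\Rc^+\oplus\Om^1\Rc)$, where the product of two one-forms is zero. The words span a subalgebra $\Ec\subset\Om$. It is stable under $\delta$, and also under $\dd$ because $\dd\delta a=\delta\dd a+[\dd\La,a]$. Let $\Oc$ be the algebra of functions of $u\geq0$ spanned by the $u^ie^{-su^2}$ with $i\in{\mathbb N}$ and $s\geq0$. We call a function \emph{decreasing} if it is a combination of those with $s>0$. In the algebra of formal series $(\Om\otimes\Oc)[[t]]$ put
$$
y=u+t\La\ ,\qquad Q=Fy=uF+tD\ ,\qquad g(y)=\sum_{k\geq0}\frac{t^k}{k!}\La^kg^{(k)}(u)\ .
$$
Then $g\mapsto g(y)$ is a homomorphism, $\d_ug(y)=g'(y)$, and
\be
g(y)\,a=\sum_{k\geq0}\frac{t^k}{k!}\,\delta^k(a)\,g^{(k)}(y)\ ,\qquad \dd\,g(y)=\sum_{k\geq1}\frac{t^k}{k!}\,\delta^{k-1}(\dd\La)\,g^{(k)}(y)\ .\label{order}
\ee
Indeed, at each order in $t$ these identities are linear in finitely many derivatives of $g$. So it is enough to test them on exponential functions, for which they are the familiar expansions of $e^Aae^{-A}$ and $(\dd e^A)e^{-A}$.

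The map $a\otimes g\mapsto a\,g(y)$ is the identity modulo $t$. Hence every series has a unique \emph{normal form}, in which the coefficient of $t^j$ is a finite sum of terms $a\,g(y)$. Let $\Wc$ consist of the series whose normal form has all its $a$'s in $\Ec$. By (\ref{order}), $\Wc$ is an algebra stable under $\dd$ and $\d_u$.

Let $P=t^ja\,g(y)$, with $a$ a word and $g$ decreasing, and write $\si=2z+j$. We set
\be
M_g(\si)=\frac2\si\int_0^\infty v^\si g(v)\,dv\ ,\qquad P_z=\frac{M_g(\si)}{\Gamma(z+1)}\,a\La^{-\si}\ ,\qquad \taut(P)=\res\,\tau(P_z)\ ,\label{taut}
\ee
the last expression being defined when $a$ involves $T$. For $\re\si>-1$ the only singularity of $M_g$ is at most a simple pole at $\si=0$. By Lemma \ref{lana} i), $\taut(P)$ therefore vanishes for $j>p+m$, and $\taut$ extends to series of such terms. It takes values in $X(\Rc)$. In the next lemma it is understood that each product has a factor involving $T$ and a factor with decreasing functions.

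\begin{lemma}\label{ltr}
The map $\taut$ vanishes on commutators of zero-forms with one-forms of $\Wc$. For a zero-form $P\in\Wc$, and for $A=Q$ or $A\in T$, one has
\be
\nat\dd\,\taut(P)=(-)^p\,\taut(\dd P)\ ,\qquad \bb\,\taut(P\,\dd A)=(-)^{p+|P|}\,\taut([P,A])\ .\label{chain2}
\ee
\end{lemma}
{\it Proof:} An integration by parts gives $M_{g'}(\si+1)=-\si M_g(\si)$, whence
$$
\frac1{k!}\,M_{g^{(k)}}(\si+k)=\binom{-\si}k M_g(\si)\ .
$$
So the map $P\mapsto P_z$ turns the two rules (\ref{order}) into the two expansions of Lemma \ref{lana} ii), with $w=-\si$. The remainders have no residue, since they are holomorphic and vanish at the pole of $M_g$. Therefore
\be
\taut(Pa')=\res\,\tau(P_z\,a')\ ,\qquad \taut(\dd P)=\res\,\tau(\dd P_z)\label{key}
\ee
for every zero-form $a'\in\Ec$. Trivially $\taut(a'P)=\res\,\tau(a'P_z)$ for every $a'\in\Ec$.

It follows that $\taut$ kills the commutator of a one-form $P$ with a zero-form of $\Ec$. It also kills $[f(y),P]$ for $f\in\Oc$: by (\ref{order}) all the coefficients of this commutator have the form $\delta(a)$, and $\nat\,\delta(a)\La^{-\si}=0$. The identity $[a'f(y),P]=[a',f(y)P]\pm[f(y),Pa']$ now proves the first assertion. In particular the first formula of (\ref{key}) also holds when $a'$ is a one-form.

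Combining (\ref{key}) with (\ref{chain}) gives the first formula of (\ref{chain2}), and the second one for every zero-form $A\in\Ec$. For $A=F$ this says that $\taut([P,F])=0$. The second formula also holds for $A=y$, because $\dd y=t\,\dd\La$ and $[P,y]_z=[(tP)_z,\La]$. The case $A=Q$ follows, since $\dd Q=-F\dd y$ and $[P,Q]=[PF,y]+[yP,F]$. \cqfd\\

We turn to the transgression. Adjoin an odd variable $\eps$ with $\eps^2=0$, anticommuting with $\dd$ and with the odd elements, and put
$$
\nabla=[Q,\ \cdot\ ]-\dd+\eps\d_u\ ,\qquad \Theta=y^2-\dd Q+\eps F\ .
$$
Then $\nabla$ is an odd derivation, $\nabla^2=[\Theta,\ \cdot\ ]$ and $\nabla\Theta=0$. The exponential $e^{-s\Theta}\in\Wc[\eps]$ is defined by Duhamel's expansion around $e^{-sy^2}$, which is finite, and $\nabla e^{-s\Theta}=0$. Let $\Delta_q$ be the standard simplex, of volume $1/q!$, and define
$$
\langle A_1,\ldots,A_q\rangle=\int_{\Delta_q}e^{-s_0\Theta}A_1e^{-s_1\Theta}\ldots A_q\,e^{-s_q\Theta}\,ds\ .
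$$
At each order in $t$ the integrand is a polynomial in the $s_i$, so no question of convergence arises. Let $\lcy A_1,\ldots,A_q\rcy$ be the sum of the brackets of the $q$ cyclic rotations of the list, with Koszul signs. The derivation $\nabla$ acts on both kinds of brackets entry by entry, and we have the two rules
\be
\sum_{i=0}^q\langle A_1,\ldots,A_i,1,A_{i+1},\ldots,A_q\rangle=\langle A_1,\ldots,A_q\rangle\ ,\label{r1}
\ee
\be
\langle\ldots,A,[\Theta,x],A',\ldots\rangle=\langle\ldots,Ax,A',\ldots\rangle-\langle\ldots,A,xA',\ldots\rangle\ .\label{r2}
\ee
The first holds because $\sum s_i=1$. The second holds because $[x,e^{-s\Theta}]$ is the integral of $e^{-s'\Theta}[\Theta,x]e^{(s'-s)\Theta}$ over $0\leq s'\leq s$. If $A$ or $A'$ is absent in (\ref{r2}), then $x$ multiplies the corresponding bracket from outside.

For $\om=x_0\dd x_1\ldots\dd x_n\in\Om^nT$, put $\xi_i=-\nabla x_i=\dd x_i-[Q,x_i]$ and
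$$
C(\om)=\lcy x_0,\xi_1,\ldots,\xi_n\rcy\ ,\qquad P_i=(-)^{(i-1)(n-i)}\langle\xi_{i+1},\ldots,\xi_n,x_0,\xi_1,\ldots,\xi_{i-1}\rangle\ .
$$
Subscripts $0$ and $1$ will denote the zero-form and one-form parts, and $\equiv$ will denote equality of one-forms modulo commutators.

\begin{lemma}\label{ljlo}
One has
\be
\nabla C(\om)+C\big((b+B)\om\big)=\sum_{i=1}^n(-)^{i-1}[P_i,x_i]\ ,\label{jlo}
\ee
\be
C_1(\om)\equiv C_0(\om)\,\dd Q+\sum_{i=1}^n(-)^{n-i}P_{i,0}\,\dd x_i\ .\label{cyc}
\ee
\end{lemma}
{\it Proof:} Since $\nabla\xi_i=-[\Theta,x_i]$,
$$
\nabla C(\om)=-\lcy\xi_0,\ldots,\xi_n\rcy+\sum_{i=1}^n(-)^i\lcy x_0,\xi_1,\ldots,[\Theta,x_i],\ldots,\xi_n\rcy\ .
$$
The first term is $-C(B\om)$ by (\ref{r1}). Apply (\ref{r2}) to every rotation of the $i$-th list. The result is $\lcy L_i\rcy-\lcy R_i\rcy-[P_i,x_i]$, where $L_i$ and $R_i$ are the cyclic lists in which $x_i$ has been absorbed by its left and by its right neighbour. The commutator comes from the two rotations in which $[\Theta,x_i]$ is last or first. Since $\xi_ix_{i+1}+x_i\xi_{i+1}=-\nabla(x_ix_{i+1})$, the sum $\sum_i(-)^i(\lcy L_i\rcy-\lcy R_i\rcy)$ equals $-C(b\om)$. This proves (\ref{jlo}).

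Modulo commutators, the first exponential of a bracket can be merged with the last one. Using $\sum s_i=1$ again, we see that $C_1(\om)$ is congruent to the one-form part of
\be
\int_{\Delta_n}x_0\,e^{-s_0\Theta}\xi_1e^{-s_1\Theta}\ldots\xi_n\,e^{-s_n\Theta}\,ds\ .\label{closed}
\ee
The one-form is either a $\dd x_i$ taken from $\xi_i$, or a $\dd Q$ inserted into one of the exponentials. Rotating it to the last place gives (\ref{cyc}). \cqfd\\

\noindent{\it Proof of Theorem \ref{tres} ii):} Write $C=\mu+\eps\nu$ and $P_i=P_i^\circ+\eps P_i'$, and define
$$
\etat=(-)^p\,\taut\,\nu\ :\ \Om T\to X(\Rc)\ .
$$
The coefficient of $\eps$ in (\ref{jlo}), evaluated on $\om$, reads
$$
\d_u\mu+\dd\nu+\nu\,(b+B)=[Q,\nu]+\sum_i(-)^{i-1}[P_i',x_i]\ .
$$
Apply $\taut$ and Lemma \ref{ltr}. On one-forms the right side gives zero, and $\taut(\dd\nu_0)=\nat\dd\,\etat_0$. On zero-forms the right side gives $-\bb\,\etat_1$; this follows from (\ref{chain2}) and the coefficient of $\eps$ in (\ref{cyc}), because $\nu$ has parity $n+1$ and $P_i'$ has parity $n$. Hence
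\be
-\taut\,\d_u\mu=\d\,\etat+(-)^p\,\etat\,(b+B)=[\d,\etat]\ .\label{main}
\ee
We now identify the two sides.\\

\emph{The left side is $\chi_R$.} By (\ref{cyc}), we only need brackets in which $\Theta$ is replaced by $y^2$ and the entries are $x_0$ and the $[Q,x_i]$. Move all the exponentials to the right, using $e^{-sy^2}A=\sum_k\frac{(-s)^k}{k!}A^{[k]}e^{-sy^2}$, where $A^{[k]}$ is the $k$-th iterated commutator of $y^2$ with $A$. The integral over the simplex then gives
$$
\langle A_0,\ldots,A_n\rangle=\sum_{k_0,\ldots,k_n\geq0}(-)^kc(k_0,\ldots,k_n)\,A_0^{[k_0]}\ldots A_n^{[k_n]}\,e^{-y^2}\ .
$$
The product $V=A_0^{[k_0]}\ldots A_n^{[k_n]}$ lies in $t^k\Wc$, so only finitely many terms survive $\taut\,\d_u$. Moreover $V$ is a homogeneous polynomial in $(u,t)$, of degree $d$ say, with normal form $\sum_jt^ja_jy^{d-j}$. For $g(v)=v^{d-j}e^{-v^2}$ an integration by parts gives $M_{g'}(2z+j)=-\Gamma(z+\frac d2)$, independently of $j$. Since $\sum_ja_j\La^{d-j}$ is the value of $V$ at $u=0$, $t=1$, formula (\ref{key}) yields
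\be
-\taut\,\d_u\big(Ve^{-y^2}a'\big)=\res\,\frac{\Gamma(z+\frac d2)}{\Gamma(z+1)}\,\tau\big(V|_{u=0,\,t=1}\,\La^{-2z-d}\,a'\big)\label{mellin}
\ee
for $a'=1$, $\dd x$ or $\dd D$. At $u=0$, $t=1$ we have $Q=D$ and $y=\La$.

With $a'=1$ and $d=2k+n$, this turns $\mu_0$ on $n$-forms into (\ref{chi0}). On $(n+1)$-forms we use (\ref{cyc}) for $\mu_1$, noting that $\d_u$ preserves commutators. The terms ending with $\dd x_{n-i+1}$ have $d=2k+n$ and give the first sum of (\ref{chi1}). In the terms ending with $\dd Q=t\,\dd D$ we absorb $t$ into $V$; they have $d=2k+n+2$ and give the second sum. In each case the sign is the Koszul sign of the rotation, times $-1$ for each entry $[Q,x_i]$. The components with $n\not\equiv p$ vanish by the parity of $\tau$.\\

\emph{The cochain $\etat$ agrees with $\eta_R$ in high degrees.} In normal form,
$$
\xi_i=\dd x_i-[F,x_i]\,y-tF\delta x_i\ .
$$
Hence on $n$-forms, each word in the coefficient of $t^j$ in $\nu$ has at least $n-1-j$ letters $\delta^k[F,x_i]$. For $n>p+m+1$, Lemma \ref{lana} i) shows that all the zeta-functions in $\taut\,\nu$ are holomorphic at $z=0$. Only the pole of $M_g$ at $j=0$ is left in (\ref{taut}), so that
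\be
\etat=(-)^p\int_0^\infty\tau\big(\nu|_{t=0}\big)\,du\qquad\mbox{on forms of degree}>p+m+1\ .\label{high}
\ee
At $t=0$ we have $\Theta=u^2+\eps F$ and $\xi_i=\dd x_i-u[F,x_i]$. So $\eps\nu$ is obtained by inserting $-\eps F$ once, in every possible position. The element $\eps F$ commutes with each $[F,x_i]$ and can be moved around the trace.

For $\nu_0$ on $n$-forms, each rotation has $n+2$ positions, all equivalent to the one just before $x_0$, and the simplex has volume $1/(n+2)!$. Bringing $\eps$ to the left, we find that $\tau\nu_0$ is $-(-u)^ne^{-u^2}/(n+1)!$ times the sum in (\ref{eta0}). For $\nu_1$ on $(n+1)$-forms we use (\ref{closed}). The $i$ positions between $x_0$ and $\dd x_i$ give $x_0F$, and the other $n+2-i$ positions give $Fx_0$. Thus $\tau\nu_1$ is $-(-u)^ne^{-u^2}/(n+2)!$ times the sum in (\ref{eta1}). These traces vanish unless $n+1\equiv p$, and $\int_0^\infty u^ne^{-u^2}du=\frac12\Gamma(\frac{n+1}2)$. So (\ref{high}) says that $\etat=\eta_R$ on forms of degree $>p+m+1$.\\

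Since $m$ is arbitrary, $\etat-\eta_R$ is a proper cochain. By (\ref{main}),
$$
\chi_R=[\d,\eta_R]+[\d,\etat-\eta_R]\ .
$$
Hence $\chi_R$ is a proper cocycle, cohomologous to $[\d,\eta_R]$. The last statement of the theorem follows by composing with $\gamma$ and using i). \cqfd

\begin{example}
\textup{Take $\Bc=\Rc=\cc$, the case of a regular spectral triple with invertible Dirac operator. The odd part of $X(\cc)$ vanishes, so every one-form above can be discarded, and Lemma \ref{lgam} is not needed for the periodic statement. What remains is the first expansion of Lemma \ref{lana} ii), the supertrace (\ref{taut}), the identity (\ref{jlo}), and the two evaluations (\ref{mellin}) and (\ref{high}). Together they prove that the Connes-Moscovici residue cocycle, in the normalization (\ref{chi0}), is cohomologous to the Chern character $\chih^p$.}
\end{example}

\end{document}
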